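\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\const}{\mathrm{const}}
\newcommand{\step}[2]{\par\medskip\noindent\textsc{Step #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{Existence of smooth coLegendrians in contact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

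\begin{abstract}
Every compact $3$-submanifold of a contact $5$-manifold, closed or with Legendrian boundary, can be $C^0$-approximated by a smooth coLegendrian, which can be taken regular if the normal bundle is trivial. This removes the cone singularities from a theorem of Huang. In every dimension at least $5$, we prove a $C^0$-dense existence $h$-principle for smooth embedded coLegendrians.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every surface in a contact $3$-manifold has a singular foliation by Legendrian curves, and much of $3$-dimensional contact topology is read off from these foliations. In a contact manifold of dimension $2n+1\geq5$, a submanifold of dimension $n+1$ is foliated by Legendrians only if it solves a differential equation. The local theory of the solutions was developed by Huang \cite{Hua15}. This paper concerns their existence.

Throughout, $(M,\xi=\ker\alpha)$ is a contact manifold of dimension $2n+1\geq 5$, and submanifolds are embedded and of class $C^\infty$. We begin with the terminology of \cite{Hua20}.

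\begin{definition}
A submanifold $Y^{n+1}\subset M$ is \emph{coLegendrian} if $T_yY\cap\xi_y$ is coisotropic in $\xi_y$ for all $y\in Y$. A coLegendrian or Legendrian is \emph{regular} if it lies in a cooriented hypersurface $\Sigma$ whose characteristic foliation is gradient-like for a Morse function, is tangent to the submanifold, and restricts to it with nondegenerate zeros.
\end{definition}

As in \cite{Hua20}, $\Sigma$ need not be closed. A submanifold $Y^{n+1}$ is coLegendrian exactly when $\lambda=\alpha|_Y$ satisfies $\lambda\wedge d\lambda=0$. It is then foliated by Legendrians away from the \emph{singular locus} $S=\{\lambda=0\}$. Along $S$ one has $d\lambda\neq0$, so near a point of $S$ the form $\lambda$ is pulled back from the $2$-dimensional local leaf space of $\ker d\lambda$. We call $\lambda$ and $Y$ \emph{nondegenerate} if these planar forms have nondegenerate zeros. Then $S$ is a submanifold of codimension $2$. Note that points of $S$ are singular for the foliation only, and not for $Y$.

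We say that $Y$ can be \emph{$C^0$-approximated} by submanifolds of a given kind if, for every $\eps>0$, it can be taken to one by a smooth isotopy of embeddings which moves no point by more than $\eps$.

Using the contact Morse theory of Honda--Huang \cite{HH19}, Huang \cite[Theorem 1.2]{Hua20} proved that a compact $3$-submanifold of a contact $5$-manifold, with trivial normal bundle and with empty or Legendrian boundary, is $C^0$-close to a regular coLegendrian \emph{with isolated cone singularities}. At the cone points this object is in general not a smooth submanifold. The higher-dimensional case is left open in \cite[Section 5]{Hua20}. Our first result says that the cones are unnecessary, and that the normal bundle matters only for regularity.

\begin{theorem}\label{thm:five}
Let $Y$ be a compact $3$-submanifold of a contact $5$-manifold, with empty or Legendrian boundary. Then $Y$ can be $C^0$-approximated, relative to $\p Y$, by a smooth nondegenerate coLegendrian. The approximation can be chosen regular, with $\p Y$ a regular Legendrian in the same hypersurface, if and only if $Y$ has a nowhere zero normal vector field.
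\end{theorem}

Here $Y$ need not be orientable. If it is, the last condition means that the normal bundle is trivial.

In higher dimensions there are topological obstructions. They are recorded by the following notion.

\begin{definition}\label{def:formal}
A \emph{formal coLegendrian structure} on a closed submanifold $Y^{n+1}\subset M$ is a homotopy of monomorphisms $F_t:TY\to TM|_Y$, starting at the inclusion, such that $\lambda=F_1^*\alpha$ and $S=\{\lambda=0\}$ satisfy:
\begin{itemize}
\item[(F1)] $\lambda\wedge F_1^*d\alpha=0$;
\item[(F2)] near $S$, one has $F_1^*d\alpha=d\lambda$, and $\lambda$ is nondegenerate;
\item[(F3)] the foliation $\ker\lambda$ on a punctured neighborhood of $S$ extends to a cooriented Haefliger structure on $Y\setminus S$.
\end{itemize}
\end{definition}

If $F_1(TY)$ is transverse to $\xi$, then (F2) and (F3) are void, and (F1) says that $F_1(TY)\cap\xi$ is Lagrangian.

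\begin{theorem}\label{thm:all}
For a closed submanifold $Y^{n+1}\subset(M^{2n+1},\xi)$, $n\geq2$, the following are equivalent.
\begin{enumerate}
\item $Y$ is smoothly isotopic to a nondegenerate coLegendrian.
\item $Y$ has a formal coLegendrian structure.
\item $Y$ can be $C^0$-approximated by a smooth nondegenerate coLegendrian.
\end{enumerate}
In this case, the approximation can be chosen regular if and only if $Y$ has a nowhere zero normal vector field.
\end{theorem}

\begin{remark}
For $n\geq3$ a hypothesis is needed even if the normal bundle is trivial. Each tangent space of a coLegendrian contains a Lagrangian subspace of $\xi$, so projection along the Reeb field gives a complex epimorphism $TY\otimes\C\to\xi|_Y$. If $Y$ is stably parallelizable, this forces $c_2(\xi)=c_1(\xi)^2$ on $Y$. Now take $Y=S^2\times S^2\times T^{n-3}$. By Gromov's $h$-principle for open manifolds \cite{Gro86}, $Y\times\R^n$ has a contact structure with $\xi\cong T(S^2\times S^2)\oplus\C^{n-2}$. On $S^2\times S^2$ it has $c_2=4$ and $c_1^2=8$.
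\end{remark}

\begin{remark}
We do not prescribe the Legendrian foliation of the approximation. The construction adds many small components to the singular locus.
\end{remark}

The proofs are independent of \cite{HH19,Hua20}. They follow the scheme by which Thurston \cite{Thu74b,Thu76} constructs foliations; see also Meigniez \cite{Mei17}. One concentrates the failure of integrability in holes, and fills the holes using the simplicity of a diffeomorphism group. Here the fillings must be embedded, unknotted and small. In Section~\ref{sec:holes} we obtain one nontrivial filling from Mori's realization \cite{Mor12} of the Reeb foliation in the standard $S^5$, and deduce that all holes can be filled. In Section~\ref{sec:exist} we reduce the problem in any dimension to these holes. In Section~\ref{sec:regular} we achieve regularity by means of plugs, in the spirit of \cite{Wil66,HH19,EP22}.

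\section{Basics on coLegendrians}\label{sec:basics}

\subsection{Graphs}
Let $S^*Y$ be the contact manifold of cooriented hyperplanes in $TY$. A cooriented hyperplane field $\zeta$ on $Y$ has a \emph{graph} in $S^*Y$, which is coLegendrian exactly where $\zeta$ is integrable. We regard
\[
J^1\R^n=(\R^n_q\times\R^n_p\times\R_z,\ dz-p\,dq)
\]
as an open subset of $S^*\R^{n+1}$. The \emph{flat} coLegendrian $Y_0=\{p=0\}$ is the graph of $\ker dz$. Changes of the coordinates $(q,z)$ will always be lifted to contactomorphisms of $S^*\R^{n+1}$.

\begin{lemma}\label{lem:nbhd}
Suppose $Y^{n+1}\subset M$ is transverse to $\xi$, and $\zeta=TY\cap\xi$ has a Lagrangian complement $\Lambda\subset\xi|_Y$. Then the germ of $(M,\xi)$ along $Y$ is isomorphic to the germ of $S^*Y$ along the graph of $\zeta$. An isomorphism given near a closed subset of $Y$, with fibers tangent to $\Lambda$, can be retained there.
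\end{lemma}

\begin{proof}
Choose a tubular neighborhood $U\to Y$ with fibers tangent to $\Lambda$, and a horizontal distribution equal to $TY$ along $Y$. Split $\alpha=\alpha^h+\alpha^v$ into horizontal and vertical parts. Along $Y$ we have $\alpha^v=0$, and Cartan's formula shows that $d\alpha^v$ vanishes if one argument is horizontal. On two vertical vectors it equals $d\alpha|_\Lambda=0$. Hence $\alpha^h+t\alpha^v$ is contact near $Y$ for $t\in[0,1]$, and Gray's argument identifies $\ker\alpha$ with $\ker\alpha^h$. The isotopy is stationary on $Y$ and wherever the fibers are Legendrian. Finally, $\alpha^h$ defines a map $U\to S^*Y$ which pulls the contact structure back to $\ker\alpha^h$. It is therefore an immersion, and hence an embedding near $Y$.
\end{proof}

In particular, a coLegendrian looks like $Y_0\subset J^1\R^n$ along any foliation chart (cf.\ \cite{Hua15}). The dilations $(q,p,z)\mapsto(\eps q,\eps p,\eps^2z)$ allow us to implant any compactly supported modification of $Y_0$ there.

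\subsection{The plug}\label{subsec:plug}
We now spin the familiar creation of an elliptic--hyperbolic pair on a surface. Choose smooth functions as follows.
\begin{itemize}
\item $k(s)$ is odd, is supported in $(-\frac14,\frac14)$, equals $s$ near $0$, and has $-\frac12\leq k'\leq1$.
\item $f(r)$ equals $1$ outside a compact interval, and satisfies $|f|\leq1$ and $-\frac12\leq f'\leq1$. It has exactly two zeros $r_h<r_e$, with $f'(r_h)<0$, and $f=r-r_e$ near $r_e$.
\item $w=w_1(r)w_2(s)\geq0$ has compact support. Here $w_2=1$ on $[-\frac34,\frac34]$ and $\supp w_2\subset(-\frac78,\frac78)$, while $w_1=1$ on an interval which contains $\supp(f-1)$ and extends far to the right.
\end{itemize}
After a translation, $\supp w_1\subset(R,R+d)$, where $d$ is fixed and $R>4d+1$ is as large as we wish. With $r=|q|$, the \emph{plug} $P\subset J^1\R^n$ is parameterized by $(q,s)\in\R^{n+1}$ through
\[
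z=Z(r,s)=s+(f(r)-1)k(s),\qquad p=p_r\,q/r,\qquad p_r=f'(r)k(s)+sw(r,s).
\]
For $r\in\supp(f-1)$ and $|s|\leq\frac34$ we have $\p_sp_r\geq\frac12$ and $|Z|\leq\frac34$. Elsewhere $Z=s$. Thus $P$ is embedded. Scaling first $f-1$ and then $w$ to zero gives a compactly supported isotopy from $P$ to $Y_0$, which preserves $q$ and fixes $\{s=0\}$.

The induced form $\lambda=Z_s\,ds-sw\,dr$ is pulled back from the $(r,s)$-plane, so $P$ is coLegendrian. Its leaves are swept out by the orbits of
\[
V=Z_s\,\p_r+sw\,\p_s .
\]
The zeros of $V$ are a saddle $h=(r_h,0)$ and a radial source $e=(r_e,0)$. Hence $P$ is nondegenerate, with singular locus $\{h,e\}\times S^{n-1}$. Since $k''=0$ near $0$, for large $K$ we have
\begin{equation}\label{eq:G}
G=1+Ks^2+\int_0^r tZ_s(t,s)\,dt>0,\qquad VG\geq rZ_s^2+s^2w .
\end{equation}
Moreover $|s|$ is nondecreasing along $V$. So all orbits issuing from $e$, except the one which ends at $h$, escape to $r=\infty$. Since $w_1=1$ on a long interval, these orbits cover $\{r\geq R+d,\ |s|\leq\frac34\}$.

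Suppose $n=2$. Near $e$, the plug is given by $z=\frac12(r-r_e)p_r$ and the vanishing of the angular component of $p$. So near a point of $e\times S^1$ it is contactomorphic to
\[
E=\C\times\R\times\{0\}\subset\Big(\C^2\times\R,\ dz+\sum(x_jdy_j-y_jdx_j)\Big)
\]
near the origin. The leaves of $E$ are half-planes, which we call \emph{pages}. The model $E$ is invariant under dilations and under rotations of the first factor.

\section{Filling holes in dimension $5$}\label{sec:holes}

In this section $n=2$ and $q=(x,y)$.

\subsection{Connecting two leaves}

\begin{lemma}\label{lem:connect}
There is a nondegenerate coLegendrian $P'\subset J^1\R^2$, obtained from $Y_0$ by a compactly supported smooth isotopy, in which the ends of two distinct planes $\{z=z_1\}$ and $\{z=z_2\}$ of $Y_0$ lie on the same leaf.
\end{lemma}

\begin{proof}
The proof has two steps.

\step{1}{Mori's sphere.}
The following construction is due to Mori \cite{Mor12}. Equip $S^5\subset\C^3$ with $\sum|w_j|^2d\theta_j$, where $\theta_j=\arg w_j$. Let $a:[-1,1]\to[0,1]$ be even and flat at $0$, with $a(0)=0$, $a'>0$ on $(0,1]$ and $a(1)=1$. Let $\Theta(t)$ equal $t$ near $0$ and be constant near $\pm1$. Put $m=1$ for $t\leq0$ and $m=2$ for $t\geq0$. Let $N$ be the union over $t$ of the sets
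\[
|w_j|^2=\tfrac13(1-a(t))+a(t)\delta_{jm}\quad(j=1,2,3),\qquad \theta_1+\theta_2+\theta_3=\Theta(t),
\]
the last condition being void for $t=\pm1$. Near $t=-1$ this is the smooth submanifold $\{w_3=e^{i(\Theta-\theta_1)}\bar w_2\}$, and similarly near $t=1$. The induced form is
\[
\tfrac13(1-a)\Theta'\,dt+a\,d\theta_m .
\]
It is integrable and nowhere zero. The torus $\{t=0\}$ is a leaf, and the nearby leaves spiral onto it.

The ratio $|w_2|^2/|w_1|^2$ has positive $t$-derivative except at $t=0$, and a $C^1$-small perturbation makes the derivative positive there too. Then $N$ projects diffeomorphically to the first factor of $S^5\setminus\{w_1=w_2=0\}\cong S^3\times\R^2$. So $N$ is an unknotted $3$-sphere.

Implant $P$ in a small foliation chart centered on the torus leaf, and call the result $N'$. A spiraling leaf meets the chart in infinitely many plaques of small height, and it stays connected when a closed disk is removed from each plaque. In $N'$ these plaques end on the circle $e\times S^1$ from different directions. Hence $N'$ has a point $o$, modeled on $0\in E$, at which two distinct pages belong to the same leaf.

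\step{2}{Inversion at $o$.}
Let $N_0=S^5\cap(\C\times\R^2)$. The Cayley transform
\[
(w_1,w_2,w_3)\mapsto\Big(\frac{w_1}{1+w_3},\frac{w_2}{1+w_3},\frac{\operatorname{Im}w_3}{|1+w_3|^2}\Big)
\]
is a contactomorphism $S^5\setminus\{(0,0,-1)\}\to\C^2\times\R$ which takes $N_0$ to $E$. By symmetry, $N_0$ is also modeled on $E$ at $(0,0,-1)$. Every coorientation-preserving germ of a contactomorphism extends to $S^5$, by the contact disk theorem \cite[Theorem 2.6.7]{Gei08}. So we may assume that $o=(0,0,-1)$ and $N'=N_0$ near $o$. The Cayley transform $E'$ of $N'$ then agrees with $E$ outside a compact set, and the ends of two pages lie on one leaf of $E'$.

Since $N'$ is unknotted, $N'=\psi(N_0)$ for a diffeomorphism $\psi$ isotopic to the identity. Precomposing with an element of $S(O(4)\times O(2))$ and an isotopy of the pair $(S^5,N_0)$, we arrange that $\psi$ is the identity near $o$. The map $\pi_0\Diff_c(\R^5)\to\pi_0\Diff(S^5)$ is injective, because $\Diff(S^5)\simeq O(6)\times\Diff_c(\R^5)$. Thus $E'$ is isotopic to $E$ with compact support.

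Finally, take a new copy of $P$. At a point of its circle $e\times S^1$, all pages but one continue to $r=\infty$, at distinct heights. Rotate $E'$ so that its two distinguished pages avoid the exceptional one, shrink it, and implant it at this point. The result is $P'$.
\end{proof}

\subsection{Uniform fillings}
Fix a nondecreasing function $\tau:[0,1]\to[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. For $b\in C_c^\infty((0,1)^2)$ define the \emph{hole}
\[
Y_b=\{p_1=\tau(y)b(x,z),\ p_2=0\}\subset[0,1]^3\times\R^2_p .
\]
It is coLegendrian near its boundary. A \emph{filling} of $Y_b$ is a nondegenerate coLegendrian obtained from $Y_b$ by an isotopy with compact support in $(0,1)^3\times\R^2$. Let $\wid(b)\in[0,\infty]$ be the infimum of those $C$ for which there is a filling in $\{|p|\leq C\}$, where $|p|=\max(|p_1|,|p_2|)$. By compressing the fibers, we can always keep the isotopy to such a filling inside $\{|p|\leq C+1\}$.

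\begin{lemma}\label{lem:fill}
For each compact interval $J\subset(0,1)$, the function $\wid$ is bounded on a $C^\infty$-neighborhood of $0$ in the space of functions supported in $J\times J$.
\end{lemma}

\begin{proof}
Let $Z_b(x,v)$ solve $\p_xZ_b=b(x,Z_b)$ with $Z_b(0,v)=v$. The \emph{holonomy} of $b$ is $h_b=Z_b(1,\cdot)$, an element of $\mathcal G=\Diff_c((0,1))$. For $h\in\mathcal G$ put $\wid(h)=\inf\{\wid(b):h_b=h\}$.

\step{1}{Operations on fillings.}
Suppose $h_{b'}=h_b$. Compress a filling of $Y_{b'}$ into $\{y\leq\frac12\}$. Over $\{y\geq\frac12\}$, continue it by the graph of the foliation with leaves
\[
z=(1-\tau(2y-1))Z_{b'}(x,v)+\tau(2y-1)Z_b(x,v).
\]
The result agrees with $Y_b$ near the boundary. It is isotopic to a graph, and hence to $Y_b$, relative to the boundary. Therefore
\begin{equation}\label{eq:hol}
\wid(b)\leq2\wid(h_b)+\|b\|_{C^0}+2\|\tau'\|_{C^0}.
\end{equation}
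We can also put two fillings side by side in the $x$-direction, reflect $x$, or apply $g\in\mathcal G$ to $z$. This gives
\begin{equation}\label{eq:ops}
\begin{gathered}
\wid(h_2h_1)\leq2\max(\wid(h_1),\wid(h_2)),\\
\wid(h^{-1})=\wid(h),\qquad \wid(ghg^{-1})\leq\|g'\|_{C^0}\wid(h).
\end{gathered}
\end{equation}

\step{2}{Some $h_0\neq\mathrm{id}$ has $\wid(h_0)<\infty$.}
Implant $P'$ in the flat cube. One of its leaves contains an embedded arc joining two points of the face $\{y=1\}$ at different heights. This arc has a neighborhood $[0,1]\times D$ in $P'$ on which the foliation is pulled back from the horizontal foliation of a small square $D$. We take the segments $[0,1]\times\{pt\}$ parallel to the $y$-axis near their ends.

Make a $C^\infty$-small perturbation of the foliation of $D$, supported in the interior, with nontrivial holonomy across $D$. Pull it back to $[0,1]\times D$. By Lemma~\ref{lem:nbhd}, used with the standard identification near $\{y=1\}$, its graph defines a coLegendrian $P''$ which is $C^\infty$-close to $P'$. Near the boundary, $P''$ agrees with some $Y_b$. Here $h_b$ is a product of two nontrivial diffeomorphisms with disjoint supports, one for each end of the arc. The ambient isotopy taking $P'$ to the flat cube takes $P''$ to a graph. So $P''$ is a filling of $Y_b$, and we set $h_0=h_b$.

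\step{3}{The uniform bound.}
The group $\mathcal G$ is simple, by work of Epstein, Mather and Thurston; see \cite{Thu74a,Eps84} and \cite[Theorem 2.1.1]{Ban97}. So every element is a product of conjugates $gh_0^{\pm1}g^{-1}$. Let $\mathcal G_J$ be the Polish group of diffeomorphisms supported in $J$. Let $A_N\subset\mathcal G_J$ consist of those which are products of at most $N$ such conjugates, with each $g$ supported in $[\frac1N,1-\frac1N]$ and $\|g'\|_{C^0}\leq N$.

The sets $A_N$ are analytic, so they have the Baire property \cite[21.6]{Kec95}. They cover $\mathcal G_J$, so one of them is nonmeager. By Pettis' theorem \cite[9.9]{Kec95}, $A_N^{-1}A_N$ then contains a neighborhood of the identity. By \eqref{eq:ops}, $\wid$ is bounded on this set. Since $b\mapsto h_b$ is continuous, \eqref{eq:hol} finishes the proof.
\end{proof}

\subsection{Local approximation}

\begin{prop}\label{prop:local}
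Let $U\subset\R^3$ be open, and let $a\in C^\infty(U)$ be such that $\p_ya$ has compact support. Then the graph of $\ker(dz-a\,dx)$ in $S^*U$ can be $C^0$-approximated by a nondegenerate coLegendrian. The isotopy can be supported over any neighborhood of $\supp\p_ya$.
\end{prop}

\begin{proof}
We work with a small parameter $\eta>0$. The construction below changes nothing farther than $O(\eta)$ from $\supp\p_ya$. So, to describe it, we may replace $a$ by a compactly supported function on $\R^3$ which agrees with it near that set.

Put $a_j(x,z)=a(x,j\eta,z)$. On the slab $j\eta\leq y\leq(j+1)\eta$, introduce a coordinate $v$ by $z=Z_j(x,v)$, where $\p_xZ_j=a_j(x,Z_j)$ and $Z_j(0,v)=v$. These coordinate changes and their inverses have derivatives bounded independently of $j$ and $\eta$. The forms $dz-a_jdx$ and $dz-a_{j+1}dx$ become multiples of $dv$ and $dv-b\,dx$, where $b=O(\eta)$ in every $C^m$-norm. Rescale by
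\[
x=\eta\hat x,\qquad y=j\eta+\tfrac14\eta\hat y,\qquad v=\eta^{3/2}\hat v .
\]
Then the second form becomes a multiple of $d\hat v-B\,d\hat x$, where $B=O(\eta^{1/2})$ in every $C^m$-norm.

Consider the four translates of the unit grid in the $(\hat x,\hat v)$-plane by $\{0,\frac12\}^2$. Choose a periodic partition of unity $\chi_1,\dots,\chi_4$, with $\chi_i$ supported in the subsquares $[\frac18,\frac78]^2$ of the cells of the $i$-th grid. For $i-1\leq\hat y\leq i$, replace the plane field by the kernel of
\[
d\hat v-\Big(\sum_{l<i}\chi_l+\tau(\hat y-i+1)\chi_i\Big)B\,d\hat x .
\]
These plane fields fit together smoothly. In the original coordinates the result is $O(\eta)$-close to the given one, so we can move to its graph by a linear isotopy.

The new field is nonintegrable only inside unit cubes with disjoint interiors. On each cube it has the form $\ker(d\hat v-(b_0+\tau(\hat y)b_1)d\hat x)$, where $b_0,b_1$ are $C^\infty$-small functions of $(\hat x,\hat v)$ and $b_1$ is supported in $[\frac18,\frac78]^2$. Replace $\hat v$ by the first integral of $d\hat v-b_0d\hat x$ which equals $\hat v$ at $\hat x=0$. This change is $C^\infty$-close to the identity. Restrict the new coordinate to $[\frac1{10},\frac9{10}]$, and rescale that interval to $[0,1]$. We now see a hole $Y_{b_2}$, with $b_2$ supported in a fixed square $J\times J$ and tending uniformly to $0$ in $C^\infty$ as $\eta\to0$.

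Lemma~\ref{lem:fill} fills all these holes with a common bound on the slopes. In the original coordinates, each filling and its isotopy lie over a box of diameter $O(\eta)$, and their slopes differ from $(a_j,0)$ by $O(\eta^{3/2}/\eta)$. So the isotopy moves points by $O(\eta^{1/2})$.
\end{proof}

\section{Existence of coLegendrians}\label{sec:exist}

We return to arbitrary $n\geq2$.

\subsection{Approximation of graphs}
Recall from \cite{Hae71} that a cooriented Haefliger structure of codimension one on $Y$ is represented by a foliation near $Y\times\{0\}\subset Y\times\R_t$, transverse to the lines. We write this foliation as $\ker(dt+\omega)$, where $\omega(\cdot,t)$ is a $1$-form on $Y$.

\begin{prop}\label{prop:graph}
Let $\zeta$ be a cooriented hyperplane field on a manifold $Y^{n+1}$ without boundary. Suppose that outside a compact set $K$ it is a foliation which extends to a cooriented Haefliger structure on $Y$. Then the graph of $\zeta$ can be $C^0$-approximated by a nondegenerate coLegendrian, through isotopies supported over a fixed compact set.
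\end{prop}

\begin{proof}
Enlarge $K$ so that $\omega(\cdot,0)$ is a positive defining form for $\zeta$ on the closure of $Y\setminus K$. Fix a metric and a small $\delta>0$, and let $\mathbf n$ be the positive unit normal of $\zeta$. Consider the convex cones
\[
\mathcal C_\delta=\{\mu\in T^*Y:\ \|\mu|_\zeta\|\leq\delta\,\mu(\mathbf n)\}.
\]
We will find a nowhere zero form in $\mathcal C_{5\delta}$ which, wherever it is not integrable, is pulled back from dimension $3$. Below $\eta>0$ is small, and constants may depend on $\delta$ but not on $\eta$.

\step{1}{Plates.}
Put $c=\delta/10$, and let $\{y_i\}$ be a maximal $c\eta$-separated subset of $K$. Each $y_i$ has at most $m=m(\delta)$ others within distance $10\eta$. Near $y_i$ use normal coordinates $(q,z)\in\zeta\oplus\R\mathbf n$, with $\eta$ as the unit of length. Let $P_i=\{|q|\leq1,\ z=h_i\}$, where $|h_i|\leq c$. As $\eta\to0$, transitions between nearby charts approach Euclidean motions preserving $dz$. So we can choose the $h_i$ successively such that the \emph{plates} $P_i$ are at mutual distance at least $c\eta/4m$. Translate $z$ so that $h_i=0$.

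Let $H$ be an odd function with $H'>0$ on $(-1,1)$ and $H=\frac12$ on $[1,\infty)$. With $r=|q|$ and $w=\delta(1-r^2)$, set
\[
s_i=\eta\big(H(z/w)-\tfrac12\operatorname{sgn}z\big)\quad\text{for }r<1,
\]
and extend by zero. This function is smooth off $P_i$. Its differential extends to a smooth closed form $\beta_i$ on $Y\setminus\p P_i$, given for $r<1$ by
\[
\beta_i=\frac{\eta}{w}H'(z/w)\Big(dz-\frac zw\,dw\Big).
\]
For small $\eta$ we have $\beta_i\in\mathcal C_{3\delta}$. Also $\beta_i(\mathbf n)\geq\const>0$ on the coordinate ball of radius $3c$, and these balls cover $K$.

\step{2}{A foliation away from the edges of the plates.}
We first make $\omega$ independent of $t$ near the plates. Over the ball of radius $2\eta$ about $y_i$, let $I_i(y,t)$ be the first integral of $dt+\omega$ with $I_i(y_i,t)=t$. The function $G_i=I_i(y,t)-I_i(y,0)-t$ vanishes for $y=y_i$ and for $t=0$. Hence
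\[
G_i=O(\eta|t|),\qquad \p_tG_i=O(\eta),\qquad d_yG_i=O(|t|).
\]
Choose cutoffs $\chi_i$ with disjoint supports, equal to $1$ near $P_i$, with $d\chi_i=O(1/\eta)$. In the coordinate $t'=t+\sum\chi_iG_i$, the foliation is $\ker(dt'+\omega')$, where
\[
\omega'=\omega(y,0)+O(\eta+|t'|),\qquad\text{and}\qquad \omega'=d_yI_i(y,0)\ \text{ near }P_i .
\]

Let $s=N\sum s_i$, where $N$ is large and independent of $\eta$. Then $s=O(\eta)$. The form $\mu=ds+\omega'(y,s(y))$ is integrable, being a pullback of $dt'+\omega'$. It extends smoothly over $Y\setminus\bigcup\p P_i$. It equals $\omega(\cdot,0)$ outside a small neighborhood of $K$, and
\[
\mu=N\sum\beta_i+\omega(\cdot,0)+O(\eta).
\]
On $K$ the first term dominates, and off $K$ the second defines $\zeta$. Thus $\mu$ is nowhere zero and lies in $\mathcal C_{4\delta}$.

Near $\p P_i$ the functions $s_j$, $j\neq i$, are smooth. So $\mu=N\beta_i+d\phi$ there, for a smooth function $\phi$. The argument just given also shows that $d\phi$ is nowhere zero and lies in $\mathcal C_{4\delta}$, since the $i$-th ball of radius $3c$ is far from $\p P_i$. In particular $\p_z\phi>0$. By adding to $s$ a $C^1$-small function supported near the edges, we arrange that $\phi|_{\p P_i}$ is Morse with distinct critical values.

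\step{3}{The edges.}
Write a thin neighborhood of $\p P_i$ as $S^{n-1}\times D$, where $D$ is an open square about $(1,0)$ in the $(r,z)$-plane. Multiply $N\beta_i$ by a cutoff on $D$ which vanishes near the center and equals $1$ outside a compact set. The result is a smooth form on $D$. We write it as $dg-a\,dr$, where $\p_zg\geq0$ and $\p_za$ has compact support. This replaces $\mu$ by the smooth nowhere zero form
\[
\Pi^*(du-a\,dr)\in\mathcal C_{4\delta},\qquad \Pi=(r,z,\phi+g):S^{n-1}\times D\to D\times\R_u .
\]

Since $D$ is small, the critical values of $\Pi$ form the graphs of smooth functions $c_1<\dots<c_l$ on $D$, and $\p_zc_j>0$. So each of these surfaces can be written as $z=\gamma_j(r,u)$. Near it, replace $a$ by
\[
a'(r,z,u)=a\big(r,\gamma_j+\vartheta(z-\gamma_j)\big),
\]
where $\vartheta$ is nondecreasing, vanishes near $0$, and is the identity outside a tiny interval. This is a $C^0$-small, compactly supported change. The resulting form $\mu'$ on $Y$ is nowhere zero and lies in $\mathcal C_{5\delta}$. Its graph is therefore reached from that of $\zeta$ by an isotopy of size $O(\delta)$.

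On $U_j=\{c_j<u<c_{j+1}\}$, the function $\p_za'$ has compact support. Over the contractible set $U_j$, the map $\Pi$ is a proper submersion, so $\Pi^{-1}(U_j)\cong Q_j\times U_j$ with $Q_j$ closed. Pullback of covectors embeds $Q_j\times S^*U_j$ in $S^*Y$, and a contact form of $S^*Y$ restricts to a positive multiple of one of $S^*U_j$. The graph of $\ker\mu'$ is here the product of $Q_j$ with the graph of $\ker(du-a'dr)$. Apply Proposition~\ref{prop:local} to the latter, and take the product with $Q_j$. These modifications take place over disjoint open subsets of $Y$, outside which $\mu'$ is integrable. The result is the required embedded coLegendrian.
\end{proof}

\subsection{From formal coLegendrians to graphs}
To apply Lemma~\ref{lem:nbhd}, we must first make $Y$ transverse to $\xi$. The known $h$-principle of Cardona--Presas \cite{CP22} has hypotheses that we lack, so we use a twist in the manner of Nash \cite{Nas54}.

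\begin{lemma}\label{lem:twist}
Let $\alpha_t$, $t\in[0,1]$, be nowhere zero $1$-forms on $M$ with $\alpha_0=\alpha$, independent of $t$ outside a compact subset of an open set $U$. Then there are arbitrarily $C^0$-small isotopies $\varphi_t$, supported in $U$, with $\varphi_t^*\alpha$ arbitrarily $C^0$-close to $\alpha_t$.
\end{lemma}

\begin{proof}
Let $\beta$ be a contact form, and let $g$ be a function with $dg\wedge\beta\neq0$ on a closed ball. Let $\rho$ be supported inside the ball. On $\ker\beta\cap\ker dg$, the form $d\beta$ has constant rank $2n-2>0$. So this bundle has sections $e_1,e_2$ over the ball with $d\beta(e_1,e_2)=2$.

Let $\Psi(x,\theta,\eps)$ be the time-$\eps$ flow of $v_\theta=\rho(\cos\theta\,e_1+\sin\theta\,e_2)$. Since $\beta(\p_\eps\Psi)=0$, we have
\[
\p_\eps\big(\beta(\p_\theta\Psi)\big)=d\beta(\p_\eps\Psi,\p_\theta\Psi)=2\eps\rho^2+O(\eps^2).
\]
The flows preserve $g$. Hence $\Phi_t(x)=\Psi(x,N^2g(x),t/N)$ is itself the flow of a vector field of size $O(1/N)$, and
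\[
\Phi_t^*\beta=\beta+t^2\rho^2dg+O(1/N).
\]

Using a partition of unity, write $\dot\alpha_t$ as a finite sum $\sum\rho_i(x,t)^2dg_i$. Here $\rho_i$ is supported in the product of a ball in $U$ and an interval, on whose closure $dg_i\wedge\alpha_t\neq0$. This is possible because a compactly supported function is a difference of two squares, and $g$ may be replaced by $-g$. Divide $[0,1]$ into $l$ equal steps. At the $j$-th step, add the terms $l^{-1}\rho_i(\cdot,j/l)^2dg_i$ one at a time by the construction above. If each $N$ is large enough, all intermediate forms are $O(1/l)$-close to $\alpha_{j/l}$. So for large $l$ the condition $dg_i\wedge\beta\neq0$ persists, and we can concatenate the isotopies.
\end{proof}

The next lemma is a variant of Gromov's theorem on totally real embeddings. We use the basic lemma of convex integration \cite[2.4.1]{Gro86} in the following form. Let $\Omega$ be an open subset of a vector bundle, whose fibers are connected and have $0$ in their convex hulls. Suppose $\Omega$ has a section which vanishes near a closed set. Then there is a smooth family of loops in the fibers of $\Omega$, each of mean $0$, which vanish near that set.

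\begin{lemma}\label{lem:real}
Let $Y^{n+1}\subset M$ be transverse to $\xi$. Let $J_t$ be complex structures on $\xi$, independent of $t$ outside a compact set $K$ with $K\cap Y$ compact. Suppose $TY\cap\xi$ is totally real for $J_0$. Then a $C^0$-small isotopy supported near $K\cap Y$ makes $Y$ transverse to $\xi$ with $TY\cap\xi$ totally real for $J_1$.
\end{lemma}

\begin{proof}
Fix a metric. By subdividing the path, independently of $Y$, we may assume that $B=\frac12(1-J_1J_0)$ satisfies $\|B-1\|<1$. Note that $J_1B=BJ_0$. Let $\nu$ be the orthogonal complement of $\zeta=TY\cap\xi$ in $\xi$. It is a normal bundle for $Y$. Let $\mathcal R\subset\operatorname{Hom}(TY,\nu)$ consist of those $F$ for which the graph of $F|_\zeta$ is totally real for $J_1$. Since $B\zeta$ is such a graph, $\mathcal R$ has a compactly supported section. Write it as $\sum_{j=1}^la_j\otimes dg_j$, with compactly supported $a_j$.

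For $F\in\mathcal R$ and a covector $\theta$, we claim that $\{a\in\nu:F+a\otimes\theta\notin\mathcal R\}$ is empty or an affine subspace of codimension $2$. It is empty if $\theta|_\zeta=0$. Otherwise choose a basis $v_i$ of $\zeta$ with $\theta(v_i)=\delta_{1i}$, and put $w_i=v_i+Fv_i$. The set is $\{a:\ell(w_1+a)=0\}$, where $\ell=\det_\C(\cdot,w_2,\dots,w_n)\neq0$. If it contains $a$, then $\ell$ vanishes on the real span of $w_1+a,w_2,\dots,w_n$, which is a complement of $\nu$. So $\ell(\nu)=\C$, proving the claim.

By convex integration we can therefore choose, successively, compactly supported sections $\gamma_j(y,\theta_1,\dots,\theta_j)$ of $\nu$, periodic in all $\theta_i$ and of mean zero in $\theta_j$, such that
\[
\sum_{i\leq j}\gamma_i\otimes dg_i+\sum_{i>j}a_i\otimes dg_i\in\mathcal R .
\]
Let $\Gamma_j=\int_0^{\theta_j}\gamma_j$, and put $f=\sum N^{-j}\Gamma_j(y,Ng_1,\dots,N^jg_j)$. Then $f=O(1/N)$ and $\nabla f=\sum\gamma_j\otimes dg_j+O(1/N)$. Over the support of $f$, the main term stays in a fixed compact subset of $\mathcal R$. So the graph of $f$ has the required properties for large $N$.
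\end{proof}

For the next statement, we allow $Y$ to have a boundary near which it is already a nondegenerate coLegendrian. In Definition~\ref{def:formal} we then require that $F_t$ be constant near $\p Y$, and that each component of $S$ lie in $\p Y$ or miss it. In (F3) we replace $S$ by $S\cup\p Y$.

\begin{prop}\label{prop:formal}
A compact submanifold with a formal coLegendrian structure can be $C^0$-approximated, relative to a neighborhood of its boundary, by a nondegenerate coLegendrian.
\end{prop}

\begin{proof}
The proof has two steps.

\step{1}{Realize the singular locus.}
We need only treat the interior components of $S$. On a neighborhood $N$ of them in $Y$, let $\mathcal K=\ker d\lambda$, and embed $\mathcal K^*$ in $T^*N$ using a complement of $\mathcal K$. As in \cite{Hua15}, the form $dz+\lambda+\lambda_{\rm can}$ on $W=\R\times\mathcal K^*$ is contact near $S$ and restricts to $\lambda$ on $N$. By (F2), $F_1$ extends along $S$ to an isomorphism $TW\to TM$ respecting the contact forms and their differentials. In particular $F_t|_{TS}$ makes $S$ formally isotropic.

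A formally isotropic embedding of dimension less than $n$ is formally isotopic to an isotropic one, by a $C^0$-small isotopy. This is Gromov's $h$-principle \cite[12.4.1]{EM02}; see also \cite[Theorem 7.11]{CE12}. Apply it to $S$, and carry $F_t$ and the isomorphism along by homotopy lifting. The isotropic neighborhood theorem \cite[Theorem 2.5.8]{Gei08} realizes the resulting isomorphism by a contact embedding of a neighborhood of $S$ in $W$. By uniqueness of tubular neighborhoods, we can isotope $Y$ near $S$ onto the image of $N$, with derivative along $S$ following $F_t$.

The map $F\mapsto(F^*\alpha,F^*d\alpha)$ is a submersion at monomorphisms into $\xi$. So these deformations of the formal structure extend from $S$ to a neighborhood of $S$. We may thus assume that $F_t$ is constant near $A=S\cup\p Y$.

\step{2}{Make the rest a graph.}
Extend $F_t$ to automorphisms $B_t$ of $TM$ with $B_0=1$, equal to $1$ near $A$ and outside a compact set. Apply Lemma~\ref{lem:twist} to $\alpha_t=B_t^*\alpha$, away from $A$. Each hyperplane field $\xi_t=\ker\varphi_t^*\alpha$ is close to $\ker\alpha_t$. So it carries two symplectic forms, $B_t^*d\alpha$ and $\varphi_t^*d\alpha$. They agree at $t=0$, so they are homotopic at $t=1$, relative to a neighborhood of $A$.

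Now $Y\setminus A$ is transverse to $\xi_1$, and by (F1) the subbundle $TY\cap\xi_1$ is nearly Lagrangian for $B_1^*d\alpha$. Choose complex structures compatible with the homotopy of symplectic forms, push everything forward by $\varphi_1$, and apply Lemma~\ref{lem:real}. We conclude that, after a small isotopy, $Y\setminus A$ is transverse to $\xi$, and $\zeta=TY\cap\xi$ is totally real for a $d\alpha$-compatible complex structure.

Let $UT$ be the polar decomposition of the isomorphism $\zeta\otimes\C\to\xi$, with $U$ unitary and $T$ positive. Then $U(i\zeta)$ is Lagrangian. It is complementary to $\zeta$, because $Tv\in i\zeta$ with $v\in\zeta$ implies $\langle Tv,v\rangle=0$. By Lemma~\ref{lem:nbhd} and (F3), Proposition~\ref{prop:graph} applies to $Y\setminus A$.
\end{proof}

\subsection{Formal coLegendrians in dimension $5$}
We shall use Hopf's degree theorem in the following form. Over a closed connected manifold $Q$ of positive dimension, nowhere zero sections $(f,v)$ of $\R\oplus TQ$ are classified up to homotopy by an integer. If $v$ has isolated zeros, this \emph{degree} is the sum of the indices of those at which $f<0$.

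\begin{prop}\label{prop:five}
Let $Y^3\subset M^5$ be compact, with empty or Legendrian boundary. After a $C^0$-small isotopy fixing $\p Y$, it has a formal coLegendrian structure.
\end{prop}

\begin{proof}
We treat the boundary first.

\step{1}{The collar.}
Identify a neighborhood of a component $\Lambda$ of $\p Y$ with a neighborhood of the zero section in $J^1\Lambda$. The inward normal of $Y$ is a nowhere zero section of $\R\oplus T^*\Lambda$. If $0$ is a regular value of $f:\Lambda\to\R$, then $(f,2df)$ is such a section, of degree $\chi(\{f\leq0\})$. Every integer occurs in this way. So, for suitable $f$, a small isotopy fixing $\Lambda$ makes $Y$ agree near $\Lambda$ with
\begin{equation}\label{eq:collar}
\{z=tf(q),\ p=2t\,df(q):\ t\geq0\}.
\end{equation}
The induced form is $f\,dt-t\,df$. It is integrable and nondegenerate, with zeros $\{t=f=0\}$. For $t>0$ it has the first integral $-f/t$.

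\step{2}{The only obstruction.}
Let $\mathcal V$ be the space of monomorphisms $\R^3\to\C^2\oplus\R\subset\C^3$, and let $\mathcal V_0=\{\det_\C\neq0\}\subset\mathcal V$. Let $\alpha$ denote the last coordinate. Then $F\in\mathcal V_0$ exactly when $F^*\alpha\neq0$ and $F(\ker F^*\alpha)$ is totally real. By polar decomposition, $\mathcal V_0$ deformation retracts to the subspace where this plane is Lagrangian.

The map $F\mapsto F^*\alpha$ fibers $\mathcal V_0$ over $\R^3\setminus\{0\}$, with fiber homotopy equivalent to $U(2)$. Hence $\det_\C$ identifies $\pi_1\mathcal V_0$ with $\Z$, and $\pi_2\mathcal V_0\cong\pi_2S^2$. On the other hand, $\mathcal V\simeq SO(5)/SO(2)$ is simply connected, and the normal Euler number identifies $\pi_2\mathcal V$ with $2\Z$. Over $\mathcal V_0$ the normal bundle is isomorphic to $\ker F^*\alpha$, the pullback of $TS^2$. So $\pi_2\mathcal V_0\to\pi_2\mathcal V$ is an isomorphism. Finally, $\pi_3\mathcal V=\pi_3SO(5)$ is generated by an orbit of $SU(2)$, which can be taken in $\mathcal V_0$. Therefore
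\[
\pi_1(\mathcal V,\mathcal V_0)=\pi_3(\mathcal V,\mathcal V_0)=0,\qquad
{\det}_\C:\pi_2(\mathcal V,\mathcal V_0)\xrightarrow{\ \cong\ }\pi_2(\C,\C\setminus\{0\}).
\]

For a monomorphism $F:TY\to\xi\oplus\R$, the determinant is a section of the complex line bundle $\mathcal L=\operatorname{Hom}_\R(\Lambda^3TY,\Lambda^2_\C\xi)$. Suppose $\det_\C F\neq0$ on the boundary of a compact domain. By the computation above, $F$ can be deformed over the domain, relative to the boundary, to have nowhere zero determinant, provided that the boundary values of $\det_\C F$ extend to a nowhere zero section of $\mathcal L$.

\step{3}{Absorb the obstruction.}
Extend the determinant of the inclusion from a closed collar of $\p Y$ to a section $\delta$ of $\mathcal L$ which is transverse to zero outside the collar. Its zeros there form a link $S'$ with oriented normal bundle. Near a component of $S'$, orient $Y$ and trivialize $\xi$ as a Hermitian bundle, with $d\alpha=2\sum dx_j\wedge dy_j$. This trivializes $\mathcal L$. Choose positive coordinates $(x,y,t)\in D^2\times S^1$ with $\delta=-(x+iy)$, and set
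\[
F_1=(dx+i\,dy,\ dt,\ x\,dy-y\,dx):TY\to\C^2\oplus\R .
\]
This map satisfies (F1) and (F2), and its determinant is a positive multiple of $\delta$. Since $\mathcal V$ is simply connected, it is homotopic to the inclusion near $S'$. By Step 2, the homotopy extends over $Y$, relative to the collar, so that (F1) holds and $\lambda$ has no further zeros.

It remains to check (F3). Near $S'$ the foliation is $\ker d\theta$ in polar coordinates. Continue it by $\ker(\chi(r)d\theta+(1-\chi(r))dr)$, where $\chi$ decreases from $1$ to $0$. It is then defined by a function near the outer boundary of each tube. The same holds on the collar. Any extension of these functions defines the Haefliger structure on the rest of $Y$.
\end{proof}

\section{Regular coLegendrians}\label{sec:regular}

The goal of this section is the following result.

\begin{prop}\label{prop:regular}
Let $Y$ be a compact nondegenerate coLegendrian, closed or given by \eqref{eq:collar} near its boundary. Suppose $Y$ has a nowhere zero normal vector field. Then $Y$ can be $C^0$-approximated, relative to $\p Y$, by a nondegenerate coLegendrian which is regular together with its boundary.
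\end{prop}

\subsection{Admissible vector fields}
If $\p Y\neq\varnothing$, extend $Y$ slightly by allowing $t<0$ in \eqref{eq:collar}. Let $H$ be a function vanishing on the extension, and put $\kappa=dH(R_\alpha)$, where $R_\alpha$ is the Reeb field. On $\{H=0\}$, the contact vector field $X_H$ is determined by
\[
\alpha(X_H)=0,\qquad i_{X_H}d\alpha=\kappa\alpha-dH .
\]
Along $Y$ it depends only on $dH$, which gives a bundle map $\rho:N^*Y\to TY$ from the conormal bundle. Off $S$, the map $\rho$ is an isomorphism onto $\ker\lambda$. Along $S$, the map $(\kappa,\rho)$ identifies $N^*Y$ with $\R\oplus TS$. All the fields $\rho(\sigma)$ are tangent to $\p Y$.

Call $X=\rho(\sigma)$ \emph{admissible} if $\sigma$ is nowhere zero. This notion does not depend on $\alpha$. If $dH=\sigma$ along $Y$, then $\Sigma=\{H=0\}$ is a hypersurface near $Y$. Its characteristic foliation is directed by $X_H$, which restricts to $X$.

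A \emph{Lyapunov function} for a field $X$ with finitely many zeros, all hyperbolic, is a function $\phi$ with $X\phi\geq\const\cdot\dist(\cdot,\{X=0\})^2$. Here and below the constant is positive. Such a function is Morse, and $X$ is gradient-like for it.

\begin{lemma}\label{lem:extend}
Let $X$ be a vector field on $W$, tangent to a compact submanifold $N$. Suppose its zeros on $N$ are hyperbolic in $W$. Then a Lyapunov function for $X|_N$ extends to one on a neighborhood of $N$.
\end{lemma}

\begin{proof}
Near a zero, take coordinates $(x,y)$ with $N\subset\{y=0\}$ of full dimension. Let $Q(y)$ be a quadratic Lyapunov function for the linearization of $X$ on $TW/TN$. Then
\[
X(\phi(x)+KQ(y))\geq c|x|^2-C|x||y|+Kc|y|^2
\]
near the zero, and this form is positive definite for large $K$. Away from the zeros, any extension works near $N$.
\end{proof}

At a zero of an admissible field we have $\kappa\neq0$ and $T\Sigma=\xi$, and the point lies on $S$. The linearization $A$ of $X_H$ preserves $TS\subset TY\subset\xi$. On $TY/TS$ it is invertible with trace $\kappa$, because $i_Xd\lambda=\kappa\lambda$ and $\lambda$ is nondegenerate. So it is hyperbolic there. Moreover
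\[
d\alpha(Av,w)+d\alpha(v,Aw)=\kappa\,d\alpha(v,w),
\]
and $d\alpha$ pairs $\xi/TY$ with $TS$. So the eigenvalues on $\xi/TY$ are $\kappa-\mu$, where $\mu$ runs through the eigenvalues on $TS$. By Lemma~\ref{lem:extend}, we obtain the following criterion.
\begin{itemize}
\item[(R)] Suppose an admissible field on $Y$ has hyperbolic zeros and a Lyapunov function, and at each zero its eigenvalues on $TS$ have modulus less than $|\kappa|$. Then $Y$ and $\p Y$ are regular.
\end{itemize}

\subsection{A vector field on the plug}
We use the notation of Section~\ref{subsec:plug}, and write $q=(x,u)\in\R\times\R^{n-1}$. The part of the singular locus $S$ of $P$ where $|u|<R-1$ consists of four open disks, which we call \emph{caps}.

\begin{lemma}\label{lem:field}
There is an admissible field $X_P$ on $P$, equal to $\p_x$ outside $\{R<r<R+d,\ |s|<\frac78\}$ and reversed by $x\mapsto-x$, with the following properties.
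\begin{enumerate}
\item It preserves $u/|u|$. Where $|u|\leq R-1$ it preserves $u$. It vanishes on the caps.
\item There is a function $L$ with $X_PL>0$ off $S$ and $X_PL\geq\const\cdot\dist(\cdot,S)^2$ near $S$. On $S$ minus the caps, $L$ has nonzero derivative along the meridians $u/|u|=\const$.
\item For every compact $C\subset\{|u|<R-1,\ |s|\leq\frac34\}$ there is a function $\psi\leq0$ with $X_P\psi\geq0$, supported in $\{x>0,\ |u|<R-1,\ |s|<\frac78\}$, and equal to $-1$ on $\{x\geq R+d\}\times C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c=x/r$, and let $\nabla c$ be its gradient on the factor $S^{n-1}$. Let $\chi(|u|)\in[0,1]$ equal $0$ for $|u|\leq R-1$ and $1$ for $|u|\geq R$. Define
\[
X_P=cV+\frac mr\nabla c,\qquad m=\chi+(1-\chi)Z_s .
\]
Where $V=\p_r$, this is $\p_x$. Away from $q=0$, the plug is the product of a surface in $\R^3$ with the zero section of $T^*S^{n-1}$. There $N^*P\cong\R\oplus TS^{n-1}$ and $\rho(a,v)=aV+v$. Since $m=1$ on $\{c=0\}$, the field $X_P$ is admissible. We compute
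\[
X_P|u|^2=-2rc(1-c^2)\chi\,(1-Z_s),
\]
and (1) follows.

For (2), note that $X_Px=1$ on $\{x=0\}$. Choose an odd nondecreasing function $\theta(x)$ with $\theta'(0)>0$, such that $X_Px>0$ on $\supp\theta'$. Let $b(r,s)\geq0$ be a cutoff equal to $1$ near $e$ and $h$, supported where $Z_s<1$. With $G$ as in \eqref{eq:G} and $\delta>0$ small, put $\tilde G=G-\delta b|u|^2>0$ and $L=\theta\tilde G$. Then
\[
X_PL=\theta'\,(X_Px)\,\tilde G+\theta c\,\big[VG-\delta|u|^2Vb+2\delta br(1-c^2)\chi(1-Z_s)\big].
\]
The bracket is at least $\frac12VG$. Also $\theta c>0$ for $x\neq0$, and the first term is positive for $x=0$. So the inequalities follow from \eqref{eq:G}. On $S$ we have $\p_cL=r\theta'\tilde G+2\delta r^2\theta c>0$.

For (3), let $k_1(r,s)\in[0,1]$ be a small radially nonincreasing bump function, equal to $1$ near $e$. Let $k_2\in[0,1]$ be a first integral of $V$ on the punctured basin of $e$. We take it equal to $1$ on the orbits which escape with $|s|\leq\frac34$, and supported in a slightly larger interval of escaping orbits. Then $k_3=1-(1-k_1)(1-k_2)$ extends smoothly by zero, vanishes for $r\leq R$, and satisfies $Vk_3\leq0$. On $\{x>0\}$ let $\psi$ be $-k_3$ times a suitable cutoff in $u$, and extend it by zero.
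\end{proof}

\subsection{Proof of Proposition~\ref{prop:regular}}
By hypothesis, $Y$ has an admissible field $X=\rho(\sigma)$.

\step{1}{A Lyapunov function near $S$.}
Choose a Morse function $\phi$ on $S$ having, on each component, many critical points of even and of odd index. Choose a function $\kappa$ equal to $\pm1$ at the critical points. For suitable signs, the section $(\kappa,\eps_0\nabla\phi)$ has the same degree as $\sigma|_S$ on each component. So, after a homotopy of $\sigma$, we may assume that the two agree. For small $\eps_0$, the eigenvalue condition in (R) holds. By Lemma~\ref{lem:extend}, $\phi$ extends to a function on $Y$ which is Lyapunov near $S$.

\step{2}{Confine the failure to flow boxes.}
The set $K=\{X\phi\leq0\}\setminus S$ is compact. There are finitely many disjoint flow boxes
\[
[-3,3]\times D\subset Y\setminus S,\qquad D=\{|u|\leq1,\ |z|\leq1\},
\]
whose interiors meet every orbit through $K$. In each box, $X$ is a positive constant multiple of $\p_x$, and the leaves are $\{z=\const\}$. Along $\p Y$ we use the halves $\{z\geq0\}$, and interiors are taken in $Y$. To find the boxes, cover $K$ by finitely many flow charts and treat them in turn. Every orbit in the current chart crosses a small transversal $D$ missing those already chosen. Take finitely many of these, at distinct levels of the flow coordinate. At the end, thicken all transversals slightly.

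Let $\varphi_t$ be the flow of $X$. For $y\in K$, choose $T$ with $\varphi_T(y)$ inside a box, and let $b\geq0$ be a small bump function at $y$. Then
\[
X\Big(\int_0^Tb\circ\varphi_{-t}\,dt\Big)=b-b\circ\varphi_{-T}.
\]
Add large multiples of finitely many such integrals to $\phi$. Now $X\phi>0$ on $Y\setminus S$, except in compact subsets of the interiors of the boxes.

\step{3}{Insert two layers of plugs.}
Fix a box, and let $\phi_\pm=\phi|_{x=\pm3}$. There are a compact set $C$ in the interior of $D$ and an $\eps>0$ such that, over $D\setminus C$, we have $\p_x\phi>0$ and $\phi_+-\phi_->4\eps$. Let $R'=R+d+1$, and let $\ell$ be the reciprocal of a large integer. For $|j|<1/\ell$, insert a copy $P_j$ of the plug by means of
\[
(x,u,z)\mapsto\Big(\mp\frac32+\frac{x}{2R'},\ \frac u{R'},\ \ell(j+z)\Big).
\]
We take the minus sign for even $j$ and the plus sign for odd $j$. So the even plugs lie in $-2<x<-1$, the odd plugs lie in $1<x<2$, and their supports are disjoint.

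We choose first $R$ large and then $\ell$ small. The insertion is then $C^0$-small and lies in the neighborhood provided by Lemma~\ref{lem:nbhd}. Moreover, the sets
\[
\{|u|<(R-1)/R',\ |z-j\ell|\leq\tfrac34\ell\}
\]
cover $C$. In a half box we use the $P_j$ with $j\geq1$ and the half $\{s\geq0\}$ of $P_0$, which leaves $\p Y$ fixed. We keep the coordinates $(x,u,z)$ on the modified box, with $z$ now meaning $\ell(j+s)$ on $P_j$. Constant multiples of $X_P$ extend $X$ to an admissible field $X_0$.

Choose $g_-$ within $\eps/2$ of $\phi_-+\eps$, such that $g_-$ is independent of $|u|$ for $|u|\geq(R-1)/R'$, and independent of $z$ on each interval $|z-j\ell|\leq\frac78\ell$ with $j$ even. Choose $g_+$ within $\eps/2$ of $\phi_+-\eps$ in the same way, using odd $j$. This is possible by uniform continuity. By Lemma~\ref{lem:field}(1), $g_-$ is a first integral of $X_0$ in the even layer, and $g_+$ is one in the odd layer. Also $g_-<g_+$ off $C$.

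Let $\psi_j$ be the functions of Lemma~\ref{lem:field}(3) on $P_j$, for compact sets which together cover $C$. Let $\bar\psi_j$ be their reflections in the midplanes of the plugs. In each layer, patch the functions $L$ with the function $x$, using cutoffs in $(u,z)$ which are constant over the support of each plug. Call the results $L_\mp$. Define
\begin{align*}
\Phi&=g_-+N\sum_{j\text{ even}}\psi_j+\eps'L_-&&\text{for }-2\leq x\leq-1,\\
\Phi&=g_+-N\sum_{j\text{ odd}}\bar\psi_j+\eps'L_+&&\text{for }1\leq x\leq2 .
\end{align*}
Then $X_0\Phi\geq\eps'X_0L_\mp$. For $N$ large and $\eps'>0$ small, we have everywhere on $D$
\[
\phi_-<\Phi|_{x=-2},\qquad \Phi|_{x=-1}<\Phi|_{x=1},\qquad \Phi|_{x=2}<\phi_+ .
\]
So $\Phi$ extends over the three gaps with $\p_x\Phi>0$, agreeing with $\phi$ near $x=\pm3$. Near the sides of the box we interpolate to $\phi$ by a cutoff in $(u,z)$, which preserves $\p_x\Phi>0$.

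On the new singular spheres, $\Phi$ has no critical points outside the caps, by Lemma~\ref{lem:field}(2). To make it Morse on a cap, add a small compactly supported function of $u$, multiplied by a cutoff in $(r,s)$ equal to $1$ near the cap. This changes $X_0\Phi$ only slightly, and only away from the singular locus.

Do this in every box, and let $S$ now denote the whole new singular locus. We have obtained an admissible field $X_0=\rho(\sigma_0)$ and a function $\Phi$ with
\[
X_0\Phi\geq\const\cdot\dist(\cdot,S)^2 .
\]
The restriction $\Phi|_S$ is Morse, and $X_0$ vanishes on its critical set $\mathcal Z$.

\step{4}{Perturb to hyperbolic zeros.}
Use a metric on $N^*Y$ to regard the adjoint of $\rho$ as a map $\rho^*:T^*Y\to N^*Y$. For small $\delta>0$, the field $X_1=\rho(\sigma_0+\delta\rho^*d\Phi)$ is admissible and vanishes on $\mathcal Z$. Along $S$ the image of $\rho$ is $TS$, and $\Phi|_S$ is Morse. Hence
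\[
X_1\Phi=X_0\Phi+\delta|\rho^*d\Phi|^2\geq\const\cdot\dist(\cdot,\mathcal Z)^2 .
\]

Let $A$ be the linearization of $X_1$ at a point of $\mathcal Z$. Then $d\Phi=0$ at this point. At the old zeros this holds by Step 1. At the new ones, which are interior, $X_1\Phi$ has a minimum, so $d\Phi\circ A=0$; moreover $d\Phi$ kills $TS$, and $A$ is invertible on $TY/TS$. The inequality now says that $\operatorname{Hess}\Phi(Av,v)$ is positive definite. So $A$ has no eigenvalue on the imaginary axis.

The eigenvalues on $TS$ are $O(\delta)$ at the new zeros, since $X_0$ vanishes on the caps. They are small at the old zeros by Step 1. Thus (R) applies. \qed

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
The first assertion follows from Propositions~\ref{prop:five} and~\ref{prop:formal}. The approximation is given by \eqref{eq:collar} near its boundary, and has the same normal bundle as $Y$. If this bundle has a nowhere zero section, apply Proposition~\ref{prop:regular}. Conversely, the normal of a cooriented hypersurface containing the approximation provides such a section.
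\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Clearly (3) implies (1). Given an isotopy $f_t$ as in (1), transport $df_t$ back to $TM|_Y$ by a connection preserving $\alpha$ and $d\alpha$. This gives a formal coLegendrian structure, whose Haefliger structure is the Legendrian foliation itself. So (1) implies (2). Proposition~\ref{prop:formal} shows that (2) implies (3). The assertion about regularity follows as in the previous proof.
\end{proof}

\end{document}
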